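\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{enumerate}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{example}{Example}

\newcommand{\rmap}{\longrightarrow}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\wS}{\widetilde{S}}
\newcommand{\lW}{\langle W\rangle}

\begin{document}
\title[Reeb-Thurston stability with infinite holonomy]
{Reeb-Thurston stability for symplectic foliations with infinite holonomy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We extend the normal form theorem for symplectic foliations around a leaf from finite to
isometric holonomy, under a cohomological condition that is optimal. We also extend
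Thurston's stability theorem to relatively compact linear holonomy.
\end{abstract}
\maketitle

\section*{Introduction}

Let $(M,\F,\omega)$ be a \textbf{symplectic foliation}, that is, a smooth foliation together
with a smooth family of symplectic forms on its leaves. We assume that the codimension is
positive. Fix an embedded leaf $S$ and a point $x\in S$, and denote by $\Gamma$ the group
$\pi_1(S,x)$, by $\wS$ the universal cover of $S$, and by $V$ the normal space at $x$. To first
order along $S$, the foliation is described by the linear holonomy $dh:\Gamma\to Gl(V)$, and
$\omega$ is described by $\omega_S$ and by its transverse derivative, a linear map
\[V\rmap\Omega^2_{\mathrm{closed}}(\wS),\quad v\mapsto\delta_v.\]
The \textbf{local model} is the flat bundle $\nu_S=(\wS\times V)/\Gamma$ with the leafwise forms
\[j^1_S(\omega)_v=\omega_S+\delta_v.\]
We call $\omega$ \textbf{linearizable} if a neighborhood of $S$ in $M$ is isomorphic, as a
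symplectic foliation, to a neighborhood of $S$ in the local model, by a map that is the
identity on $S$.

Crainic and M\u{a}rcu\c{t} \cite[Theorem 1]{CM} proved that $\omega$ is linearizable if the
holonomy of $S$ is finite and the classes $[\delta_v]$ exhaust the second cohomology of the
holonomy cover. Without finiteness this statement is false (Example \ref{Ex1}). In this paper
we treat infinite holonomy, by replacing the holonomy cover with a completion of it.

Let $K$ be the closure of $dh(\Gamma)$ in $Gl(V)$, and suppose that $K$ is compact. The flat
principal $K$-bundle
\[P:=(\wS\times K)/\Gamma\]
carries a foliation $\F_P$ whose leaves are dense copies of the linear holonomy cover. We let
the \textbf{cohomological variation} take values in its foliated cohomology:
\begin{equation}\label{variation}
[\delta_S\omega]:V\rmap H^2(\F_P),\quad v\mapsto\big[\{\delta_{kv}\}_{k\in K}\big].
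\end{equation}
Let $L\subset K$ be the stabilizer of a generic vector of $V$, and let
$H^2_L(\F_P)\subset H^2(\F_P)$ consist of the classes with an $L$-invariant representative.

We say that the holonomy of $S$ is \textbf{isometric} if it preserves the germ of a Riemannian
metric on a transversal. This holds for finite holonomy and for all leaves of Riemannian
foliations, and it implies that $K$ is compact. We say that $S$ is of \textbf{finite type} if
it is homotopy equivalent to a CW complex with finite 3-skeleton; compact leaves are of finite
type.

The main result is:

\begin{theorem}\label{Thm1}
Let $S$ be an embedded leaf of $(M,\F,\omega)$ with isometric holonomy. If the holonomy is
infinite, assume that $S$ is of finite type. The following are equivalent:
\begin{enumerate}[(a)]
\item the image of the cohomological variation (\ref{variation}) contains $H^2_L(\F_P)$;
\item every leafwise symplectic form on $\F$, defined around $S$ and with the same first jet
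along $S$ as $\omega$, is linearizable.
\end{enumerate}
In particular, if (\ref{variation}) is surjective, then $\omega$ is linearizable.
\end{theorem}

For finite holonomy, $P$ is the holonomy cover and $L$ is trivial, so (a)$\Rightarrow$(b) is
the theorem of \cite{CM}. For infinite holonomy, the finite type assumption cannot be removed
(Example \ref{Ex3}).

Whether the holonomy is isometric cannot in general be read off from the first jet of $\F$.
Our second theorem, which involves no symplectic form, gives first order conditions that
imply it. The topology on $H^2(\F_P)$ is described in section \ref{Sec1}; it is Hausdorff
whenever $K$ is finite or $H^2(\F_P)$ is finite dimensional.

\begin{theorem}\label{Thm2}
Let $S$ be an embedded leaf of a foliation, with $\Gamma$ finitely generated and $K$ compact.
If $H^1(\F_P)=0$ and $H^2(\F_P)$ is Hausdorff, then the holonomy of $S$ is isometric, and the
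foliation is isomorphic around $S$ to the flat bundle $\nu_S$. Both cohomological conditions
hold if $\Gamma$ has Kazhdan's property (T).
\end{theorem}

For finite $K$, this is the smooth case of Thurston's theorem \cite{Thurston} (see
\cite[Lemma 2]{CM} for non-compact leaves). Compactness of $K$ is needed: the Kazhdan group
$SL(3,\Z)$ has a smooth action on $(\R^8,0)$ that is not linearizable \cite{CG}.

The two theorems combine into a first order normal form result, which for finite $K$ is
\cite[Corollary 1]{CM}.

\begin{corollary}\label{Cor1}
Let $S$ be an embedded leaf of finite type, with $K$ compact. If $H^1(\F_P)=0$ and the
cohomological variation (\ref{variation}) is surjective, then $\omega$ is linearizable. For
finite $K$, finite generation of $\Gamma$ can replace the finite type assumption.
\end{corollary}

Example \ref{Ex2} gives compact leaves with infinite holonomy to which this applies. For
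Kazhdan groups we can also decide linearizability with no assumption on the variation.

\begin{corollary}\label{Cor2}
Let $S$ be a compact leaf such that $\Gamma$ has property (T) and $K$ is compact. Using Theorem
\ref{Thm2}, write $\omega$ around $S$ as a family $\{\omega_v\}$ of forms on $\wS$. Then
$\omega$ is linearizable if and only if, for all small $v\in V$, the class
\[\big[\{\omega_{kv}-\omega_S\}_{k\in K}\big]\in H^2(\F_P)\]
lies in the image of the cohomological variation.
\end{corollary}

The normal form theorems for general Poisson structures in \cite{CM12,Marcut} do not cover
these situations: for regular Poisson structures, their hypotheses force the linear holonomy
to be finite. The closest precedents of Theorem \ref{Thm2} concern isometric actions on
closed manifolds:
\begin{itemize}
\item Fisher and Margulis \cite{FM} proved that such actions of Kazhdan groups are locally
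rigid;
\item Fisher \cite[Theorem 5.9]{Fisher} obtained local rigidity from the vanishing of $H^1$ and
a Hausdorff condition on $H^2$, and Stolovitch and Zhao \cite{SZ} studied it under Diophantine
conditions;
\item the vanishing of $H^1$ with smooth coefficients for Kazhdan groups is due to Lubotzky and
Zimmer \cite{LZ}, and was applied to foliations such as $\F_P$ by Geudens and Zeiser \cite{GZ}.
\end{itemize}
The hypotheses of Theorem \ref{Thm2} are modeled on Fisher's. These rigidity theorems do not
apply directly to holonomy, because a group of germs need not act on any neighborhood of the
fixed point. We use instead an iteration in the style of Moser \cite{Moser}, carried out on
shrinking balls as in Conn's work \cite{Conn}.

\section{The local model and the variation with coefficients}\label{Sec1}

In this section we express the cohomological variation in terms of local systems on $S$.

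If $\Gamma$ acts on a manifold $N$, a foliated form on the flat bundle $(\wS\times N)/\Gamma$ is
a smooth equivariant family $\{\eta_n\}_{n\in N}$ of forms on $\wS$. By the Poincar\'e Lemma
with parameters, these forms give a fine resolution of the local system on $S$ with fiber
$C^\infty(N)$. So the foliated cohomology is $H^\bullet(S;C^\infty(N))$, and in particular
\[H^\bullet(\F_P)=H^\bullet(S;C^\infty(K)).\]

Let $\cO$ be the $\Gamma$-module of germs at $0$ of smooth functions on $V$. The sheaves of
foliated forms on $\nu_S$, restricted to $S$, give a fine resolution of the local system $\cO$.
A section of a sheaf over a closed subset of a manifold extends to a neighborhood
\cite[II.3.3.1]{Godement}; so $H^\bullet(S;\cO)$ is the cohomology of germs along $S$ of foliated
forms (for products, compare \cite[Lemma 3]{CM}). Likewise, the forms that vanish to infinite
order along $S$ compute $H^\bullet(S;\cO_{\mathrm{flat}})$, where $\cO_{\mathrm{flat}}\subset\cO$
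consists of the germs with zero Taylor series. A morphism between such resolutions induces in
cohomology the map determined by its effect on the coefficients.

We will also compute with a countable CW complex homotopy equivalent to $S$. If $I_j$ is its
set of $j$-cells and $E$ is a $\Gamma$-module, the cellular complex is
\[C^j(E)=E^{I_j},\quad d_j:C^j(E)\rmap C^{j+1}(E),\]
where $d_j$ is a matrix over $\Z[\Gamma]$, independent of $E$, with finitely many nonzero
entries in each row. For $E=C^\infty(N)$, the $C^j(E)$ are Fr\'echet spaces, and we give
$H^j(S;E)$ the quotient topology. It does not depend on the CW complex, since cellular homotopy
equivalences act continuously. Thus $H^2(S;E)$ is Hausdorff precisely when $d_1$ has closed
range. By the open mapping theorem, this is the case if $H^2(S;E)$ is finite dimensional.

If $K$ is finite, then $\R[K]$ is semisimple, so for every $\R[K]$-module $E$ evaluation on
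cycles gives a natural isomorphism
\begin{equation}\label{UCT}
H^2(S;E)\cong\Hom_K(H_2(P;\R),E).
\end{equation}
In particular, $H^2(\F_P)$ is Hausdorff also in this case.

To define $\delta$, extend $\omega$ to a 2-form $\widetilde\omega$ on $M$ and put
$\delta(X,Y):=d\widetilde\omega(X,Y,\cdot)$ for $X,Y\in TS$. This is a closed 2-form on $S$ with
values in the flat conormal bundle. Neither its class
\[[\delta]\in H^2(S;V^*)\]
nor the isomorphism class of the local model depends on the extension \cite[section 1]{CM}. If
$\omega=\{\omega_v\}$ is given on $\nu_S$, we take
$\delta_v=\frac{d}{d\epsilon}\omega_{\epsilon v}|_{\epsilon=0}$.

For a $\Gamma$-module $E$, we define the \textbf{variation with coefficients in $E$} by
\[\delta_E:\Hom_\Gamma(V^*,E)\rmap H^2(S;E),\quad\chi\mapsto\chi_*[\delta].\]
A morphism $E\to E'$ sends the image of $\delta_E$ into that of $\delta_{E'}$. For
$E=C^\infty(N)$ or $E=\cO$, we view $\chi$ as an equivariant map $N\to V$, respectively as an
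equivariant germ $(V,0)\to V$; then $\delta_E(\chi)$ is the class of the family
$\{\delta_{\chi(n)}\}$.

Assume that $K$ is compact, and fix an invariant inner product on $V$. By the principal orbit
theorem \cite[IV.3.1]{Bredon}, there is a closed subgroup $L\subset K$ such that the vectors with
stabilizer conjugate to $L$ form an open dense set; this is the group from the Introduction.
Since $dh(\Gamma)$ is dense in $K$, the $\Gamma$-equivariant smooth maps $K\to V$ are the orbit maps
\[o_v(k):=kv,\quad v\in V.\]
Hence $\delta_{C^\infty(K)}$ is the map (\ref{variation}). For $v$ fixed by $L$, we write $o_v$
also for the induced map on $K/L$. Averaging over $L$ makes $C^\infty(K/L)$ a direct summand of
$C^\infty(K)$. Therefore
\[H^2_L(\F_P)=H^2(S;C^\infty(K/L)),\]
and a class in this space is in the image of (\ref{variation}) if and only if it is in the image
of $\delta_{C^\infty(K/L)}$. So condition (a) says that $\delta_{C^\infty(K/L)}$ is surjective.

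\section{Six lemmas}

The first two lemmas reduce linearization to questions about germs on $V$. The other four deal
with the small divisors that appear when $K$ is infinite.

\medskip
\noindent\textbf{Foliations with linearizable holonomy}
\medskip

The following is a form of the classical fact that the holonomy determines the germ of a
foliation. We include a proof since $S$ need not be compact.

\begin{lemma}\label{L1}
Suppose that a transversal at $x$ has a chart $\phi$, with values in $(V,0)$, in which all
holonomy germs are linear. Then $\F$ is isomorphic around $S$ to the flat bundle $\nu_S$, by a map
that induces the identity on $S$ and on its normal bundle. The holonomy is isometric if and only
if such a chart exists and $K$ is compact.
\end{lemma}

\begin{proof}
We may assume that $d\phi_x=\id$, and that the transversal is a fiber of a tubular neighborhood
$U\to S$. Let $\widetilde p:\widetilde U\to\wS$ be the pull-back of $U$. The germs, at points of
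$\wS$, of leafwise constant maps $\widetilde U\to V$ form a locally constant sheaf on $\wS$. So
$\phi$ extends uniquely to a global section $\widetilde\phi$, and the hypothesis says that
$\widetilde\phi$ is $\Gamma$-equivariant. Hence $(\widetilde p,\widetilde\phi)$ descends to a
section over $S$ of the sheaf of smooth maps $U\to\nu_S$, and this section extends to a
neighborhood of $S$. The resulting map is the identity on $S$ and on its normal bundle, and near
$S$ it is a foliated local diffeomorphism. It is therefore a foliated diffeomorphism between
neighborhoods of $S$.

If the holonomy preserves a metric, then $K$ is compact and normal coordinates give $\phi$.
Conversely, if $K$ is compact, we pull back a $K$-invariant inner product by $\phi$.
\end{proof}

\noindent\textbf{The obstruction class}
\medskip

We use the foliated Moser Lemma \cite[Lemma 5]{CM}: if a foliated 1-form $\beta$ vanishes along
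$S$, then $\omega$ and $\omega+d\beta$ are related around $S$ by a foliated diffeomorphism that is
the identity on $S$. The next lemma holds for arbitrary linear holonomy.

\begin{lemma}\label{L2}
A leafwise symplectic form $\omega$, defined around $S$ in $\nu_S$, is linearizable if and only if
the class $[\omega-j^1_S(\omega)]\in H^2(S;\cO)$ lies in the image of $\delta_\cO$.
\end{lemma}

\begin{proof}
Note that $[j^1_S(\omega)]=[\omega_S]+\delta_\cO(\id)$. Suppose that $\omega=\Phi^*j^1_S(\omega)$,
with $\Phi$ a foliated diffeomorphism that is the identity on $S$. Then $\Phi^*$ is an
automorphism of the resolution of $\cO$. On the local system it acts by $f\mapsto f\circ\psi$, for
an equivariant germ of a diffeomorphism $\psi$ of $(V,0)$. So
$[\omega]=[\omega_S]+\delta_\cO(\psi)$, and the class in question is $\delta_\cO(\psi-\id)$.

Conversely, suppose that the class equals $\delta_\cO(\chi)$. Subtracting the first order Taylor
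polynomial in $v$ is an endomorphism of the resolution which fixes $\omega-j^1_S(\omega)$. Applying
it, we may assume that $\chi(0)=0$ and $d\chi_0=0$. Then $\psi:=\id+\chi$ is an equivariant germ of
a diffeomorphism. As in Lemma \ref{L1}, the germs $[y,v]\mapsto[y,\psi(v)]$ define a foliated
diffeomorphism $\Psi$ around $S$. The form $\Psi^*j^1_S(\omega)=\{\omega_S+\delta_{\psi(v)}\}$ has
the same class as $\omega$, so around $S$
\[\Psi^*j^1_S(\omega)=\omega+d\beta.\]
Restricting to $S$ shows that $\beta_0$ is closed. We replace $\beta_v$ by $\beta_v-\beta_0$ and
apply the Moser Lemma.
\end{proof}

\noindent\textbf{Multipliers on compact groups}
\medskip

From now on $K$ is compact. Let $B_r\subset V$ be the closed ball of radius $r$, and let
$\|\cdot\|_{n,r}$ be the $C^n$-norm on $B_r$, defined with the operator norms of the derivatives.
By a \textbf{$K$-space} we mean a space $E=C^\infty(N,U)$, where $N$ is a ball $B_r$ or a
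homogeneous space of $K$ (possibly a point), and $U$ is a finite dimensional orthogonal or
unitary representation. The action is $(k\cdot u)(n)=ku(k^{-1}n)$, and $\Gamma$ acts through $K$.

Let $X_i$ be a basis of the Lie algebra of $K$, orthonormal for an $\mathrm{Ad}(K)$-invariant inner
product, and put $\Lambda:=1-\sum X_i^2$. On an irreducible unitary representation $W$, this
operator acts as a scalar $\lW\geq1$. We recall two consequences of the Peter-Weyl theorem for a
complex $K$-space: the image of the isotypic projection $p_W$ is an algebraic direct sum of
copies of $W$, and the projections $p_W$ separate points.

For a matrix $D$ over $\Z[\Gamma]$, we denote by $D_W$ the operator it defines on tuples of vectors
in $W$, and by $D^{(b)}$ the matrix formed by its first $b$ rows (all of them, if there are fewer).

\begin{lemma}\label{L3}
(i) Let $T_W:W^b\to W^a$ be linear maps, one for each irreducible $W$, with
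$\|T_W\|\leq C\lW^s$. Then there are continuous operators $T:E^b\to E^a$, for all complex
$K$-spaces $E$, which equal $T_W$ on each copy of $W$ and commute with all continuous equivariant
linear maps between $K$-spaces. Moreover, there is an integer $p\geq1$ such that on balls
\begin{equation}\label{tame}
\|Tu\|_{n,r}\leq C_n\|u\|_{n+p,r},\quad n\geq0,\ r\leq2.
\end{equation}

(ii) Let $E=C^\infty(K/H,\C)$, with $H$ a closed subgroup. Let $D$ be a matrix over $\Z[\Gamma]$
with $a$ columns and a countable set $I$ of rows, such that $D:E^a\to E^I$ has closed range. Then
there are $b,C,s$ such that, for all $W$ occurring in $E$,
\[\mathrm{dist}(c,\ker D_W)\leq C\lW^s\|D^{(b)}c\|,\quad c\in W^a.\]
\end{lemma}

\begin{proof}
(i) Working entry by entry, we may assume that $a=b=1$. By Weyl's law on $K$, the sum
$\sum_W(\dim W)^2\lW^{s-m}$ is finite for some integer $m\geq1$. So the series
\[\tau(k):=\sum_W\dim W\,\lW^{-m}\,\mathrm{tr}\big(T_W\circ k^{-1}|_W\big)\]
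converges uniformly. Define
\[Tu:=\int_K\tau(k)\,k\cdot\Lambda^mu\,dk.\]
This commutes with continuous equivariant maps, and by Schur orthogonality it equals $T_W$ on $W$.
On balls, $K$ preserves the norms and $\Lambda$ is a differential operator of order at most two
with polynomial coefficients. This gives (\ref{tame}) with $p=2m$.

(ii) Since $\Lambda$ is elliptic on $K/H$, the norms $\|\Lambda^su\|_{L^2}$ define the topology of
$E$. By the open mapping theorem, there are $b,C,s$ such that
\[\inf\{\|c'\|_{L^2}:Dc'=Dc\}\leq C\|\Lambda^sD^{(b)}c\|_{L^2},\quad c\in E^a.\]
Embed $W$ in $E$, isometrically for the $L^2$-norm. The orthogonal projection onto $W$ commutes
with $D$. So for $c\in W^a$ the infimum can be taken over $c'\in W^a$, and it equals
$\mathrm{dist}(c,\ker D_W)$.
\end{proof}

We call the operators from (i) \textbf{multipliers}. Like matrices over $\Z[\Gamma]$, they commute
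with the projections $p_W$. So an identity between such operators holds on $E$ once it holds on
each $W$ occurring in $E$. On real $K$-spaces we let a multiplier act by $u\mapsto\mathrm{Re}(Tu)$.
This preserves naturality and (\ref{tame}), and, since the $d_j$ are real, also the identities
(\ref{pseudo}) and (\ref{homotopy}) below.

\medskip
\noindent\textbf{From orbits to balls}
\medskip

We show now that membership in the image of the variation can be tested on generic orbits.

\begin{lemma}\label{L4}
Assume that $S$ is of finite type and that $H^2(S;C^\infty(K/L))$ is Hausdorff. Let
$\zeta\in H^2(S;C^\infty(B_r))$. If $o_v^*\zeta$ is in the image of $\delta_{C^\infty(K/L)}$ for every
$v\in B_r$ with stabilizer $L$, then $\zeta$ is in the image of $\delta_{C^\infty(B_r)}$.
\end{lemma}

\begin{proof}
We use a CW complex with finite 3-skeleton. Let $T_W$ be the Moore-Penrose inverse of $(d_1)_W$ if
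$W$ occurs in $C^\infty(K/L,\C)$, and let $T_W=0$ otherwise. By Lemma \ref{L3}(ii), these maps are
polynomially bounded. They define a multiplier $T$, and
\begin{equation}\label{pseudo}
d_1Td_1=d_1\quad\textrm{on }C^1(C^\infty(K/L)).
\end{equation}
Let $z\in C^2(C^\infty(B_r))$ and $\theta\in C^2(V^*)$ be cocycles representing $\zeta$ and $[\delta]$.
The cocycles
\[z':=z-d_1Tz,\qquad\theta':=\theta-d_1T\theta\]
represent the same classes. We regard them as a smooth map $B_r\to\R^{I_2}$ and a linear map
$V\to\R^{I_2}$.

Let $v\in B_r$ have stabilizer $L$. By assumption, $o_v^*z=o_w^*\theta+d_1u$ for some $w\in V$ fixed
by $L$ and some $u\in C^1(C^\infty(K/L))$. Applying $1-d_1T$, and using (\ref{pseudo}) and the
naturality of $T$, we obtain
\begin{equation}\label{orbitwise}
z'(kv)=\theta'(kw),\quad\forall\,k\in K.
\end{equation}
Consider the maps $Z:B_r\to C^0(K,\R^{I_2})$ and $\Theta:V\to C^0(K,\R^{I_2})$ given by
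\[Z(v)(k):=z'(kv),\qquad\Theta(w)(k):=\theta'(kw).\]
Both are continuous, and equivariant for the action by right translations. By (\ref{orbitwise}),
$Z(v)\in\Theta(V)$ whenever the stabilizer of $v$ is conjugate to $L$. Such $v$ are dense and
$\Theta(V)$ is a finite dimensional subspace, so $Z(B_r)\subset\Theta(V)$. Define the equivariant map
\[\chi:=\big(\Theta|_{(\ker\Theta)^\perp}\big)^{-1}\circ Z:B_r\rmap V.\]
The elements of $\Theta(V)$ are determined by their values at finitely many points $k_i$. So
$\chi(v)$ is a linear function of the vectors $z'(k_iv)$, and $\chi$ is smooth. Evaluating
$Z=\Theta\circ\chi$ at $k=1$ gives $z'=\theta'\circ\chi$, hence $\zeta=\delta_{C^\infty(B_r)}(\chi)$.
\end{proof}

\noindent\textbf{Homotopy operators in degree one}
\medskip

Let $\Gamma$ be generated by a finite set $s_1,\ldots,s_a$ that is closed under inversion. Then $S$ is
homotopy equivalent to a countable CW complex with one vertex, with edges $s_i$, and with 2-cells
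attached along words in the $s_i$ without negative exponents. To obtain it, build a CW approximation
starting from the wedge of circles, attach first the cells $s_is_{i'}$ with $s_{i'}=s_i^{-1}$, and use
these to rewrite the other attaching maps. For this complex,
\[(d_0u)_i=s_i\cdot u-u,\qquad
(d_1c)_w=\sum_{j=1}^{l}s_{i_1}\cdots s_{i_{j-1}}\cdot c_{i_j}\quad(w=s_{i_1}\cdots s_{i_l}).\]

\begin{lemma}\label{L5}
Assume either that $H^1(\F_P)=0$ and $H^2(\F_P)$ is Hausdorff, or that $\Gamma$ has property (T). Then
there are an integer $b$ and multipliers $T_0,T_1$ such that
\begin{equation}\label{homotopy}
d_0T_0+T_1d_1^{(b)}=\id\quad\textrm{on }C^1(E)
\end{equation}
for every $K$-space $E$. Moreover, the second assumption implies the first.
\end{lemma}

\begin{proof}
We claim that there are $b,C,s$ such that, for all irreducible $W$,
\begin{equation}\label{gap}
\|c\|\leq C\lW^s\big(\|d_0^*c\|+\|d_1^{(b)}c\|\big),\quad c\in W^a.
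\end{equation}

Under the first assumption, both $d_0$ and $d_1$ have closed range on $C^\infty(K,\C)$. Also
$\ker(d_1)_W=d_0W$, since $W$ is a direct summand of $C^\infty(K,\C)$. Write $c=c'+c''$, with
$c'\in d_0W$ and $c''\perp d_0W$. Lemma \ref{L3}(ii) for $d_1$ gives
$\|c''\|\leq C\lW^s\|d_1^{(b)}c\|$. For $d_0$, it gives $u\in W$ with $c'=d_0u$ and
$\|u\|\leq C\lW^s\|c'\|$. Since $\|c'\|^2=\langle d_0^*c,u\rangle$, we get
$\|c'\|\leq C\lW^s\|d_0^*c\|$, and (\ref{gap}) follows.

Under the second assumption, (\ref{gap}) holds with $s=0$, by a limiting argument of the kind used in
\cite{Shalom}. Otherwise there would be representations $W_n$ and unit vectors $c_n\in W_n^a$ with
$\|d_0^*c_n\|+\|d_1^{(n)}c_n\|\leq1/n$. Note that $d_0^*c=\sum_i(s_i^{-1}-1)\cdot c_i$. So in the
Hilbert ultraproduct of the $W_n$ we would obtain a unit cochain $c$ with $d_1c=0$ and $d_0^*c=0$. By
Delorme's theorem \cite[Theorem 2.12.4]{BHV}, the first cohomology of a Kazhdan group with
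coefficients in any unitary representation vanishes. Hence $c=d_0u$ and
$\|c\|^2=\langle d_0^*c,u\rangle=0$, a contradiction.

By (\ref{gap}), the operator $\Box:=d_0d_0^*+d_1^{(b)*}d_1^{(b)}$ on $W^a$ is invertible, with
$\|\Box^{-1}\|\leq2C^2\lW^{2s}$. The norms of $d_0$ and $d_1^{(b)}$ are bounded independently of $W$.
So the maps
\[(T_0)_W:=d_0^*\,\Box^{-1},\qquad(T_1)_W:=\Box^{-1}d_1^{(b)*}\]
define multipliers. They satisfy (\ref{homotopy}), because $\Box$ commutes with $d_0d_0^*$.

Finally, take $E=C^\infty(K)$ in (\ref{homotopy}). It shows that $H^1(\F_P)=0$, and that
$d_1=d_1T_1d_1^{(b)}$. Thus the range of $d_1$ is the closed subspace $\{z:z=d_1T_1z^{(b)}\}$, where
$z^{(b)}$ denotes the first $b$ components of $z$.
\end{proof}

\noindent\textbf{Linearization of groups of germs}
\medskip

The following is the nonlinear part of Theorem \ref{Thm2}.

\begin{lemma}\label{L6}
Let $h$ be a homomorphism from $\Gamma$ to the group of germs of diffeomorphisms of $(V,0)$, with linear
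part $dh$. If there are multipliers satisfying (\ref{homotopy}), then $h$ is conjugate to $dh$ by the
germ of a smooth diffeomorphism.
\end{lemma}

\begin{proof}
Let $E_r$ be the space of smooth maps $B_r\to V$ that vanish at $0$. Evaluation at $0$ is equivariant,
so multipliers preserve this condition. Let $p$ be such that (\ref{tame}) holds for $T_0$ and $T_1$, put
$q:=p+1$, and let $\ell\geq1$ bound the lengths of the first $b$ attaching words.

We use the following standard estimates (see \cite[Part II]{Hamilton} and \cite{Conn}). All radii lie in
$[1/2,2]$, and the constants depend on the orders of the norms, but not on the radii or on $t$.
\begin{enumerate}[(E1)]
\item There are linear smoothing operators $R_t:E_r\to E_r$, for $t\geq1$, with
\[\|R_tu\|_{n+m,r}\leq Ct^m\|u\|_{n,r},\qquad\|u-R_tu\|_{n,r}\leq Ct^{-m}\|u\|_{n+m,r}.\]
(Take the usual ones and subtract the value at $0$.)
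\item $\|u\|_{m,r}\leq C\|u\|_{0,r}^{1-m/n}\|u\|_{n,r}^{m/n}$ for $m\leq n$.
\item If $\id+g$ maps $B_{r'}$ into $B_r$ and $u$ is smooth on $B_r$, then
\[\|u\circ(\id+g)\|_{n,r'}\leq C\big(\|u\|_{n,r}+\|u\|_{1,r}\|g\|_{n,r'}\big),\]
where $C$ depends also on a bound for $\|g\|_{1,r'}$.
\item If $u\in E_r$ and $\|u\|_{1,r}\leq\eta\leq1/2$, then $\id+u$ is an embedding whose image contains
$B_{r-\eta}$, and $\|(\id+u)^{-1}-\id\|_{n,r-\eta}\leq C\|u\|_{n,r}$.
\end{enumerate}
By (E3), a composition of a bounded number of maps $\id+e_j$, with $C^1$-bounded $e_j$, has the form
$\id+g$ with
\begin{equation}\label{compose}
\|g\|_n\leq C_n\textstyle\sum_j\|e_j\|_n,
\end{equation}
on any ball on which it is defined.

Put $A_i:=dh(s_i)$. To $c\in E_r^a$ we associate the maps $f_i:=(\id+c_i)\circ A_i$ on $B_r$. We call $c$
\emph{admissible} if, for each of the first $b$ words $s_{i_1}\cdots s_{i_l}$, the map
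$f_{i_1}\circ\cdots\circ f_{i_l}$ is the identity wherever it is defined.

\medskip
\noindent\emph{Step 1: one conjugation.} Let $c\in E_r^a$ be admissible, with $1\leq r\leq2$, and let
$t\geq1$. Put $u:=R_tT_0c$. By (\ref{tame}) and (E1),
\begin{equation}\label{u}
\|u\|_{n,r}\leq C_n\|c\|_{n+p,r}\ \ (n\geq0),\qquad\|u\|_{n,r}\leq C_nt^p\|c\|_{n,r}\ \ (n\geq p).
\end{equation}
So there is a constant $C_*\geq1$ such that $\eta:=C_*\|c\|_{q,r}$ bounds both $\|c\|_{1,r}$ and
$\|u\|_{1,r}$. Put
\[r'':=r-\ell\eta,\qquad r':=r-(\ell+1)\eta,\]
and assume that $r'\geq1$; in particular $\eta\leq1/2$. The maps $(\id+u)\circ f_i\circ(\id+u)^{-1}$ are
defined on $B_{r'}$. They are associated to an admissible $c'\in E_{r'}^a$, given by
\begin{equation}\label{newc}
\id+c_i'=(\id+u)\circ(\id+c_i)\circ(\id+s_i\cdot u)^{-1}.
\end{equation}
We claim that, for $n\geq p$,
\begin{align}
\|c'\|_{n,r'}&\leq C_nt^p\|c\|_{n,r},\label{high}\\
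\|c'\|_{0,r'}&\leq C\|c\|_{q,r}^2+C_nt^{p-n}\|c\|_{n,r}.\label{low}
\end{align}
The first inequality follows from (\ref{newc}), (\ref{compose}), (E4) and (\ref{u}).

For the second, let $w=s_{i_1}\cdots s_{i_l}$ be one of the first $b$ words. Put
\[e_j:=s_{i_1}\cdots s_{i_{j-1}}\cdot c_{i_j},\qquad
\id+g_j:=(\id+e_{j+1})\circ\cdots\circ(\id+e_l).\]
These compositions are defined on $B_{r''}$. Moving the linear maps to the right, and using that
$A_{i_1}\cdots A_{i_l}=\id$, we see that admissibility gives
$g_0=\sum_je_j\circ(\id+g_j)=0$. Therefore
\[(d_1c)_w=\sum_j\big(e_j-e_j\circ(\id+g_j)\big)
=-\sum_j\int_0^1\big(De_j\circ(\id+\sigma g_j)\big)\,g_j\,d\sigma.\]
Since $\|c\|_{q,r}\leq1$, the estimates (E3) and (\ref{compose}) yield
\begin{equation}\label{quadratic}
\|d_1^{(b)}c\|_{p,r''}\leq C\|c\|_{q,r}^2.
\end{equation}
The map $(\id+s_i\cdot u)^{-1}$ sends $B_{r'}$ into $B_{r''}$, and (\ref{newc}) can be written as
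\[c_i'=\big((c-d_0u)_i+u\circ(\id+c_i)-u\big)\circ(\id+s_i\cdot u)^{-1}.\]
Hence $\|c'\|_{0,r'}\leq\|c-d_0u\|_{0,r''}+\eta^2$. By (\ref{homotopy}),
\[c-d_0u=d_0(1-R_t)T_0c+T_1d_1^{(b)}c.\]
The first term is bounded by $C_nt^{p-n}\|c\|_{n,r}$, by (E1) and (\ref{tame}). Since $T_1$ commutes with
restriction to $B_{r''}$, the second term is bounded on $B_{r''}$ by $C\|c\|^2_{q,r}$, by (\ref{tame}) and
(\ref{quadratic}). This proves (\ref{low}).

\medskip
\noindent\emph{Step 2: the iteration.} Put
\[\kappa:=2p+2,\qquad n_0:=8(\kappa+1)q,\qquad t_{j+1}:=t_j^{3/2},\]
where $t_0$ is large in terms of the constants above of order at most $n_0$. Choose representatives of the
germs $h(s_i)$, and rescale them to $v\mapsto\lambda^{-1}h(s_i)(\lambda v)$. For small $\lambda>0$, these
maps are associated to an admissible $c^0\in E_2^a$, and $\|c^0\|_{n_0,2}=O(\lambda)$. We fix $\lambda$ such
that $\|c^0\|_{n_0,2}\leq t_0^{-1}$.

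Starting from $r_0=2$, we apply Step 1 to $(c^j,r_j,t_j)$ to obtain $u^j$, $c^{j+1}$ and $r_{j+1}$. We show
by induction that this is possible, and that
\begin{equation}\label{induction}
\|c^j\|_{0,r_j}\leq t_j^{-1},\qquad\|c^j\|_{n_0,r_j}\leq t_j^\kappa.
\end{equation}
Assume (\ref{induction}) up to the index $j$. By (E2), $\|c^i\|_{q,r_i}\leq Ct_i^{-7/8}$ for $i\leq j$. So
$r_{j+1}\geq2-C\sum_{i\geq0}t_i^{-7/8}\geq1$ for large $t_0$, and Step 1 applies. Since
$n_0\geq p+\kappa+2$, the inequalities (\ref{high}) and (\ref{low}) give, for large $t_0$,
\[\|c^{j+1}\|_{n_0,r_{j+1}}\leq Ct_j^{3p+2}\leq t_{j+1}^\kappa,\qquad
\|c^{j+1}\|_{0,r_{j+1}}\leq Ct_j^{-7/4}+Ct_j^{-2}\leq t_{j+1}^{-1}.\]
This completes the induction. As $\|u^j\|_{1,r_j}\leq Ct_j^{-7/8}$, our choice of $t_0$ can also ensure that
\begin{equation}\label{product}
\textstyle\prod_j\big(1+\|u^j\|_{1,r_j}\big)<2.
\end{equation}

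\medskip
\noindent\emph{Step 3: convergence.} Fix any $n\geq p$. By (\ref{high}), the numbers
$x_j:=t_j^{-\kappa}\|c^j\|_{n,r_j}$ satisfy $x_{j+1}\leq C_nt_j^{-1}x_j$, so they are bounded. Given $m\geq1$,
we take $n=2(\kappa+1)m$ in (E2) and obtain $\|c^j\|_{m,r_j}=O(t_j^{-1/2})$. By (\ref{u}), it follows that
$\sum_j\|u^j\|_{m,1}<\infty$ for every $m$.

Let $\Phi_j:=(\id+u^j)\circ\cdots\circ(\id+u^0)$. By (\ref{product}), $\Phi_j$ maps $B_{1/2}$ into $B_1$, with
derivative bounded by $2$. By (E3),
\[\|\Phi_j-\Phi_{j-1}\|_{m,1/2}=\|u^j\circ\Phi_{j-1}\|_{m,1/2}
\leq C_m\|u^j\|_{m,1}\big(1+\|\Phi_{j-1}\|_{m,1/2}\big).\]
So the sequence $\Phi_j$ is bounded, and then Cauchy, in every $C^m$-norm. Its limit $\Phi$ is smooth and
fixes $0$, and $\|d\Phi_0-\id\|<1$ by (\ref{product}). On $B_{1/4}$ we have
\[\Phi_j\circ(\id+c^0_i)\circ A_i=(\id+c_i^{j+1})\circ A_i\circ\Phi_j.\]
In the limit, $\Phi$ conjugates the rescaled germ of $h(s_i)$ to $A_i$, for every $i$.
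\end{proof}

\section{Proof of Theorems 1 and 2}

\noindent\textbf{Proof of Theorem \ref{Thm1}}
\medskip

By Lemma \ref{L1}, we may assume that $\F$ is the foliation of the flat bundle $\nu_S$. All the forms in (b)
have the same $\delta$. We will prove two claims:
\begin{enumerate}[1)]
\item if (a) holds, then $\delta_\cO$ is surjective;
\item if (a) fails, then some class coming from $H^2(S;\cO_{\mathrm{flat}})$ is not in the image of
$\delta_\cO$.
\end{enumerate}
By Lemma \ref{L2}, the first claim gives (a)$\Rightarrow$(b). A class as in the second claim is represented by
a closed foliated 2-form $\sigma$ that vanishes to infinite order along $S$. Then $j^1_S(\omega)+\sigma$ is
leafwise symplectic around $S$, has the same first jet as $\omega$, and by Lemma \ref{L2} is not linearizable.
This gives (b)$\Rightarrow$(a).

To construct the class for 2), fix a unit vector $v_0$ with stabilizer $L$. An invariant tubular neighborhood
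and an invariant cut-off function give an equivariant linear operator $f\mapsto\widehat f$ which extends
smooth functions from $Kv_0\cong K/L$ to the unit sphere. Define
\[J:C^\infty(K/L)\rmap C^\infty(V),\quad J(f)(v):=e^{-1/|v|^2}\,\widehat f(v/|v|).\]
This map is equivariant, its values are flat at $0$, and
\begin{equation}\label{J}
o_{\epsilon v_0}^*\circ J=e^{-1/\epsilon^2}\,\id,\quad\forall\,\epsilon>0.
\end{equation}
If (a) fails, choose $\zeta\in H^2(S;C^\infty(K/L))$ outside the image of $\delta_{C^\infty(K/L)}$. Our class
will be $J_*\zeta\in H^2(S;\cO)$.

Assume first that $S$ is of finite type, and use a CW complex with finite 3-skeleton. A 2-cocycle with values
in $\cO$ consists of finitely many germs satisfying finitely many equations, so it comes from a cocycle with
values in $C^\infty(B_r)$, for some $r>0$. If (a) holds, then $H^2(S;C^\infty(K/L))$ is finite dimensional,
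hence Hausdorff, and every class satisfies the hypothesis of Lemma \ref{L4}. This proves 1).

For 2), suppose that $J_*\zeta=\delta_\cO(\chi)$. Since $\Gamma$ is finitely generated and preserves the balls,
$\chi$ has an equivariant representative on some $B_r$. At the level of cochains, the equality involves only
finitely many germs, so after shrinking $r$ it holds in $H^2(S;C^\infty(B_r))$. Pulling back by
$o_{\epsilon v_0}$, with $\epsilon<r$, and using (\ref{J}), we get
\[e^{-1/\epsilon^2}\zeta=\delta_{C^\infty(K/L)}(\chi\circ o_{\epsilon v_0}).\]
This contradicts the choice of $\zeta$.

Assume now that the holonomy is finite, with $S$ arbitrary. Then $K$ is finite and $L$ is trivial. Under
(\ref{UCT}), $[\delta]$ corresponds to an equivariant map $\partial:H_2(P;\R)\to V^*$. By semisimplicity, a
class in $H^2(S;E)$ is in the image of $\delta_E$ if and only if it vanishes on $\ker\partial$. Equivariant
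maps to $C^\infty(K)\cong\R[K]$ separate points, so (a) means that $\ker\partial=0$; and then every $\delta_E$
is surjective. This proves 1). If (a) fails, then $\zeta$ does not vanish on $\ker\partial$. Neither does
$J_*\zeta$, because by (\ref{J}) the map $J:C^\infty(K)\to\cO$ is injective. This proves 2). \qed

\medskip
\noindent\textbf{Proof of Theorem \ref{Thm2}}
\medskip

Lemma \ref{L5} gives the statement about property (T), and provides multipliers satisfying (\ref{homotopy}).
By Lemma \ref{L6}, the holonomy is linear in a suitable chart, and Lemma \ref{L1} applies. \qed

\medskip
\noindent\textbf{Proof of Corollary \ref{Cor1}}
\medskip

As the variation is surjective, $H^2(\F_P)$ is finite dimensional, hence Hausdorff. The holonomy is isometric
by Theorem \ref{Thm2}, and Theorem \ref{Thm1} applies. \qed

\medskip
\noindent\textbf{Proof of Corollary \ref{Cor2}}
\medskip

Since $S$ is compact, $\omega$ is defined on $(\wS\times B_r)/\Gamma$ for some $r>0$. Let
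$\zeta:=[\omega-\omega_S]\in H^2(S;C^\infty(B_r))$; the class in the statement is $o_v^*\zeta$. By Lemma
\ref{L2}, $\omega$ is linearizable if and only if the germ of $\zeta$ is in the image of $\delta_\cO$. As in the
proof of Theorem \ref{Thm1}, this means that $\zeta=\delta_{C^\infty(B_r)}(\chi)$ for some $\chi$, after
shrinking $r$. In that case $o_v^*\zeta=[\delta_S\omega](\chi(v))$ for all $v\in B_r$. The converse follows from
Lemma \ref{L4}, because $H^2(\F_P)$ is Hausdorff by Theorem \ref{Thm2}, and hence so is its direct summand
$H^2_L(\F_P)$. \qed

\section{Three examples}

\begin{example}[Small divisors]\label{Ex1}
Let $S$ be the 2-torus and let $V=\R\oplus\C$. Let the two generators of $\Gamma$ act trivially on $\R$ and by
$e^{2\pi i\alpha_1}$, $e^{2\pi i\alpha_2}$ on $\C$, with $\alpha_1$ irrational. On $\nu_S$ consider
$\omega_{(t,z)}=(1+t)\omega_S$. Here $K$ is the circle and $L$ is trivial. On the $n$-th Fourier mode, $d_1$ is a
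map $\C^2\to\C$ of norm
\[\sigma_n=\big(|e^{2\pi in\alpha_1}-1|^2+|e^{2\pi in\alpha_2}-1|^2\big)^{1/2}.\]
If $1/\sigma_n$, for $n\neq0$, grows at most polynomially, then $H^2(\F_P)=\R[\omega_S]$, and every leafwise
symplectic form with the first jet of $\omega$ is linearizable. Otherwise, by Lemma \ref{L3}(ii), $H^2(\F_P)$ is
not Hausdorff, hence infinite dimensional, and by Theorem \ref{Thm1} one of these forms is not linearizable. In
both cases the holonomy cover is a plane or a cylinder, so its second cohomology vanishes.
\end{example}

\begin{example}[Arithmetic leaves]\label{Ex2}
Consider the Hermitian form
\[|z_1|^2+|z_2|^2+|z_3|^2-\sqrt2\,\big(|z_4|^2+|z_5|^2+|z_6|^2\big),\]
and let $\Gamma$ be a torsion-free subgroup of finite index in its special unitary group over $\Z[\sqrt2,i]$. The
substitution $\sqrt2\mapsto-\sqrt2$ makes the form definite. So $\Gamma$ embeds in $SU(6)$, and it is a cocompact
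lattice in $SU(3,3)$; in particular it has property (T). Let $S$ be the corresponding compact locally symmetric
K\"ahler manifold.

We use Matsushima's formula and the vanishing theorem below the real rank, which here is $3$
\cite[V.3 and VII.4]{BW}. They state that $H^2(S;W)=0$ for every nontrivial irreducible finite dimensional unitary
representation $W$ of $\Gamma$, and that $H^2(S;\R)$ is spanned by the K\"ahler class.

Let $\Gamma\to Gl(V)$ be any representation with compact closure $K$. By Theorem \ref{Thm2}, $H^1(\F_P)=0$ and
$H^2(\F_P)$ is Hausdorff. A cocycle is the sum of its Fourier series, and all terms except the constant one are
coboundaries. Hence $H^2(\F_P)=H^2(S;\R)\cong\R$. By Corollary \ref{Cor1}, \emph{a symplectic foliation having
$S$ as a leaf, with relatively compact linear holonomy and nonzero cohomological variation, is linearizable around
$S$}. This applies, for instance, to every symplectic foliation with the first jet given by $V=\R\oplus\C^6$ and
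$\delta_{(t,z)}=t\,\omega_S$, where $\Gamma$ acts through $SU(6)$. Its holonomy group is the infinite group $\Gamma$.
\end{example}

\begin{example}[A leaf of infinite type]\label{Ex3}
Let $A$ be the group of roots of unity whose order is a power of $3$. Let $N$ be a connected manifold with
$\pi_1(N)=A$ and $\pi_2(N)=0$, obtained by thickening a locally finite 3-complex. Take
$S=T^*(\R P^2\times N)$ with its canonical symplectic form, and let $\Gamma=\{\pm1\}\times A$ act on $V=\C$ by
multiplication, so that $K$ is the circle. For $E=C^\infty(K)$, consider the exact sequence
\[H^2(\Gamma;E)\rmap H^2(S;E)\rmap\Hom_\Gamma(\pi_2(S),E).\]
The first group vanishes, since $\Gamma$ is the union of an increasing sequence of finite groups. The last one
consists of the odd $A$-invariant functions on the circle, so it vanishes too. Thus $H^2(\F_P)=0$, and (a) holds.

Choose nonzero functions $\rho_n$ supported in $(\frac1{n+1},\frac1n)$, so small that
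\[f(z):=\sum_{n\geq1}\rho_n(|z|)\cos(3^n\arg z)\]
is smooth and flat at $0$. The germ of $f$ is odd and is fixed by each element of $A$. Let $\mu$ be the pull-back to
$\wS$ of the area form of the 2-sphere. Then $\omega_z:=\omega_S+f(z)\mu$ defines a leafwise symplectic form around
$S$ in $\nu_S$, with $\delta=0$. The class $[\omega-j^1_S(\omega)]$ is nonzero, since its integral over the 2-sphere
is the germ $4\pi f$. By Lemma \ref{L2}, $\omega$ is not linearizable.
\end{example}

\end{document}
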